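\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Pt}{\widetilde{\Pi}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\fn}[1]{\lVert #1\rVert_F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{High Accuracy Low Rank Matrix Approximation\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
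\maketitle

\begin{abstract}
For an $n\times d$ matrix $A$, and for all $k$ and $\eps$, we compute a
matrix of rank $k$ whose squared Frobenius error is within a factor
$1+\eps$ of the optimum, in time
$O(\nnz(A))+(n+d)k^{\omega-1}\eps^{-1}\polylog(k/\eps)$. This removes the
additive $\poly(k/\eps)$ term of earlier input-sparsity algorithms. For
fixed $k$ the running time is also $\Ot(\nnz(A)+\eps^{-2})$, and a dense
$n\times n$ matrix takes $O(n^2)$ time for $\eps$ as small as
$\polylog(n)/n$.

The algorithm is randomized. Improving the exponent $2$ in $\eps^{-2}$
would give a polynomial speedup over the Lanczos method on dense matrices.
\end{abstract}

\section{Introduction}

Let $A$ be a real matrix with $n$ rows and $d$ columns, let $A_k$ be its
best approximation of rank $k$, and let $\mu=\fn{A-A_k}^2$. We want a matrix
$\widehat A$ of rank at most $k$, in factored form, with
$\fn{A-\widehat A}^2\le(1+\eps)\mu$. The input has size $N=nd$, or $\nnz(A)$
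if only its non-zero entries are listed. We ask how small $\eps$ can be
before the running time stops being linear in this size.

Throughout, $\omega\in(2,3]$ is any constant such that $r\times r$ matrices
can be multiplied in $O(r^\omega)$ time. In our bounds, $\Ot$ hides only
powers of $\log(k/\eps)$.

\paragraph{Previous work.}
Har-Peled \cite{HP} gave an algorithm with running time
$O(Nk(\eps^{-1}+k)\log(k/(\eps\delta)))$ and failure probability $\delta$,
which is linear for fixed $k$ and $\eps$. Sarl\'os \cite{Sar} attacked the
problem with random projections. Clarkson and Woodruff \cite{CW13} then
moved $k$ and $\eps$ out of the leading term: for $n=d$ they need
$O(\nnz(A))+\Ot(nk^2\eps^{-4}+k^3\eps^{-5})$ time. After further
improvements, such as \cite{NN}, the best bound of this kind that we know is
due to Chepurko, Clarkson, Kacham and Woodruff \cite{CCKW}. For $k$
polynomially large in $n+d$, it is
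\begin{equation}\label{eq:old}
 O\bigl(\nnz(A)+(n+d)k^{\omega-1}/\eps+\poly(k/\eps)\bigr).
\end{equation}
The last term is the cost of working with sketches that have $\eps^{-2}$ or
more rows, and it dominates when $\eps$ is small.

For small $\eps$ one turns to iterative methods. Bakshi, Clarkson and
Woodruff \cite{BCW} use about $k\eps^{-1/3}$ matrix-vector products, and this
number is optimal \cite{Zhang}. For $k=1$, Garber et al.\ \cite{Garber} find
a unit vector $x$ with $\nm{Ax}^2\ge(1-\eta)\nm{A}^2$ in time
\begin{equation}\label{eq:garber}
 \nnz(A)+\nnz(A)^{3/4}(ds)^{1/4}/\sqrt{\eta},
\end{equation}
up to logarithmic factors, where $s=\fn{A}^2/\nm{A}^2\le d$ is the stable
rank. Gupta and Sidford \cite{GS} improve this when the rows are numerically
sparse. See \cite{CD} for a recent combination of sketching and iteration.

As a test case, take a dense $n\times n$ matrix, $k=1$ and $\eps=1/n$. Then
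sketching does not shrink the input, the bound of \cite{BCW} is about
$n^{7/3}$, and \eqref{eq:garber} with $\eta=s/n$ is about $n^{9/4}/s^{1/4}$.
We know of no earlier algorithm that is near linear in this case.

\paragraph{Our Results.}
Let
\begin{equation}\label{eq:W}
 W_0=\min\bigl\{\nnz(A)k+(n+d)k^{\omega-1},\ Nk^{\omega-2}\bigr\},
 \qquad
 W=\min\bigl\{W_0,\ (n+d)k^{\omega-1}/\eps\bigr\}.
\end{equation}
Thus $W_0$ is the time to project the rows of $A$ onto a \emph{given}
$k$-dimensional subspace, and $W$ is the time to do so approximately. We
show in Theorem~\ref{thm:main} that the whole problem can be solved in time
\[
 O(\nnz(A))+\Ot\bigl(W+W^{3/4}(k^\omega/\eps^2)^{1/4}\bigr).
\]
This has three consequences (Corollary~\ref{cor:main}).
\begin{itemize}
\item For all $k$ and $\eps$, the time is
 $O(\nnz(A))+\Ot((n+d)k^{\omega-1}/\eps)$. So the last term of
 \eqref{eq:old} can be deleted, at the cost of a $\polylog(k/\eps)$ factor
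 in the middle term. In particular, the time is $O(N)$ until
 $k^{\omega-1}/\eps$ comes within a polylogarithmic factor of $\min(n,d)$.
\item For fixed $k$, the time is $\Ot(\nnz(A)+\eps^{-2})$. The test case
 above takes $\Ot(n^2)$ time.
\item In \eqref{eq:garber}, the dimension $d$ can be replaced by $s$.
\end{itemize}
Remark~\ref{rem:barrier} gives evidence that the dependence on $\eps$ is the
right one for fixed $k$.

As in \cite{Garber,AL}, we reduce the problem to shifted linear systems,
which we solve by a stochastic method. The main new ingredient is the solver
(Lemma~\ref{lem:particles}). It represents its iterate by a population of
weighted coordinates, and computes each new coordinate from a few old ones.
The resulting noise is large in norm. However, one multiplication by the
matrix removes most of it, and the work does not depend on the dimension.

The solver needs a few exact products with $A$, which are too slow when $k$
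is large. The second ingredient replaces $A$ by a sample of
$\Ot((n+d)k/\eps)$ entries, arranged in $k\times k$ blocks
(Lemma~\ref{lem:blocks}). We prove that the sample has essentially the same
good solutions as $A$, and that $A$ is a preconditioner for it.

Several ideas are borrowed. Sampling by squared length is from \cite{FKV}.
Sampling inside the sampled rows appears in \cite{GS,BT}, and keeping an
iterate sparse by resampling appears in \cite{LW,WW}. Entry sampling for low
rank approximation is studied in \cite{AM,BJS}. Shrinking heavy-tailed
matrix samples is due to Minsker \cite{Min}, and the acceleration in
Lemma~\ref{lem:solve} follows \cite{FGKS}.

\section{Preliminaries}

\subsection{Notations}

Following \cite{HP}, a \emph{$k$-flat} is a $k$-dimensional linear subspace
of $\mathbb R^d$. If $Q$ is an orthonormal basis for it, then its
\emph{price} for $A$ is $\fn{A(I-QQ^T)}^2$. The least price is $\mu$. We
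assume $1\le k\le\min(n,d)$ and $0<\eps\le1/2$, and we set
\[
 m=k/\eps,\qquad \nu=n+d .
\]
We write $\nm{\cdot}$ for the Euclidean and spectral norms. Singular values
$\sigma_i$ and eigenvalues $\lambda_i$ are listed in decreasing order, and
$\tau_r(M)=\sum_{i>r}\lambda_i(M)$. For an orthogonal projector $\Pi$, let
$\Pi^\perp=I-\Pi$. For $H\succeq0$, let $\nm{X}_H^2=\tr(X^THX)$. The
\emph{dilation} of a matrix $K$ is
$\bar K=\left(\begin{smallmatrix}0&K\\K^T&0\end{smallmatrix}\right)$.

We write $a\lesssim b$ for $a=O(b)$, and $C$ for a sufficiently large
constant. An event holds \emph{with high probability} (w.h.p.) if it fails
with probability at most $m^{-C}$, for a constant $C$ of our choice.

We count exact arithmetic operations and, as in \cite{CCKW}, charge
$\Ot(r^\omega)$ for the SVD of an $r\times r$ matrix. For $a,b\ge k$,
multiplying an $a\times b$ matrix by $O(k)$ vectors takes $O(abk^{\omega-2})$
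time. Note that $W_0\ge\nnz(A)$ and $W\gtrsim\nu k^{\omega-1}$. We radix sort
the entries of $A$ once, so that an entry can be found by binary search.

\emph{Until Theorem~\ref{thm:main}, we assume that $\min(n,d)>2k$ and
$\nu=O(m^2)$.} In particular, $\log\nu=O(\log m)$.

\subsection{Sketching and sampling}

For a distribution $p$, an \emph{$(a,p)$-sample} is a matrix with $a$
independent rows, each equal to $e_i^T/\sqrt{ap_i}$ with probability $p_i$.
We use four known facts.
\begin{itemize}
\item[(F1)] \cite{Coh} For $D>2$, there is a random matrix with
 $O(Dr\log(r/\delta))$ rows and $O(1+\log_D(r/\delta))$ non-zeros per
 column that, with probability $1-\delta$, preserves all lengths in a fixed
 $r$-dimensional subspace up to a factor $1\pm1/4$.
\item[(F2)] \cite{CEMMP} There is a random matrix $S$ with $O(m^2)$ rows and
 one non-zero per column, such that with probability $0.99$ the following
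 holds. Every $k$-flat whose price for $SA$ is within $1+O(\eps)$ of optimal
 has price $(1+O(\eps))\mu$ for $A$.
\item[(F3)] \cite{CW13,Woo} Let $U$ have $k$ orthonormal columns, let
 $p_i=\nm{e_i^TU}^2/k$, and let $S$ be an $(O(k\log k+m),p)$-sample. With
 probability $0.99$, we have
 $\fn{A-U(SU)^+SA}^2\le(1+\eps)\fn{A-UU^TA}^2$.
\item[(F4)] (Matrix Bernstein \cite{Tro}.) Let $X_j$ be independent random
 matrices of dimensions $m^{O(1)}$, with $\nm{X_j}\le a$. Suppose that
 $\sum_j\Ex X_jX_j^T$ and $\sum_j\Ex X_j^TX_j$ have norm at most $v$. Then
 w.h.p.\ $\nm{\sum_j(X_j-\Ex X_j)}\lesssim\sqrt{v\log m}+a\log m$.
\end{itemize}
Let $\Phi$ be fixed, with $\nm\Phi\le1$ and $\nm{e_i^T\Phi}^2\le hp_i$ for
all $i$. By (F4), an $(a,p)$-sample $S$ satisfies w.h.p.
\begin{equation}\label{eq:sample}
 \nm{\Phi^TS^TS\Phi-\Phi^T\Phi}\lesssim\sqrt{(h/a)\log m}+(h/a)\log m .
\end{equation}

\subsection{A crude approximation}

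The next lemma uses the two-sided sketch of \cite{CW09}, analyzed as in
\cite{CNW}.

\begin{lemma}\label{lem:crude}
In time $O(\nnz(A))+\Ot(W)$ one can compute, w.h.p., a factored matrix $L$
of rank $\Ot(k)$, a number $F$, and upper bounds $\alpha_i,\alpha_j'$ on the
squared lengths of the rows and the columns of $R=A-L$, such that
\[
 \mu\le F\lesssim\mu,\qquad
 \sum_i\alpha_i+\sum_j\alpha'_j\le F,\qquad k\nm R^2\le F .
\]
\end{lemma}

\begin{proof}
Let $k\le r=\Ot(k)$. A \emph{sketch of order $r$} is a random matrix with
$\Ot(r)$ rows that w.h.p.\ preserves lengths, up to a factor $2$, in any
fixed subspace of dimension at most $r$. If $W=W_0$, we use (F1) with $D=3$.
Otherwise we first apply (F1) with $D=2+m^{\omega-2}$, which has $O(1)$
non-zeros per column, and then apply it with $D=3$. Since
$km^{\omega-2}\le mk^{\omega-2}$, in both cases sketching $A$ on either side
takes $O(\nnz(A))+\Ot(W)$ time.

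Let $\phi(Y)=\fn Y^2+k\nm Y^2$, let $S$ be such a sketch, and fix $Y$.
Considering each column shows that $\fn{SY}\le2\fn Y$. Splitting the SVD of
$Y$ into consecutive pieces $Y_j$ of rank $k$ shows that
\[
 \nm{SY}^2\le\sum_j\nm{SY_j}^2\le4\sum_j\nm{Y_j}^2\le4\nm Y^2+4\fn Y^2/k .
\]
Thus $\phi(SY)\lesssim\phi(Y)$. If $K$ is fixed and has at most $r$ columns,
then $K(SK)^+SK=K$ and $\nm{K(SK)^+}\le2$. Hence, for fixed $Y$ and $Z$,
\begin{equation}\label{eq:regress}
 \phi\bigl(Y-K(SK)^+SY\bigr)=\phi\bigl((I-K(SK)^+S)(Y-KZ)\bigr)
 \lesssim\phi(Y-KZ).
\end{equation}

Apply \eqref{eq:regress} to $Y=A^T$, with a sketch $T$ of order $2k$, and
with $K$ the top $2k$ right singular vectors of $A$. Transposing, we find
that some $Z$ has $\phi(A-AT^TZ)\lesssim\phi(A-A_{2k})\le2\mu$. Now apply
\eqref{eq:regress} to $Y=A$ and $K=AT^T$, with a fresh sketch $S$. The matrix
$L=K(SK)^+SA$ then satisfies $\phi(A-L)\lesssim\mu$.

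Two more sketches, applied to $A$ and to the factors of $L$, estimate the
lengths of all rows and columns of $R$. This gives $\alpha_i$ and
$\alpha'_j$ with total $\Theta(\fn R^2)$. Finally,
$\sqrt\mu\le\fn R+\fn{L-L_k}$ and $\fn{L-L_k}\le\fn{L-A_k}\le\fn R+\sqrt\mu$.
So we can take $F=C(\sum_i\alpha_i+\fn{L-L_k}^2)$.
\end{proof}

\subsection{Extracting a $k$-flat by shifted solves}

We start with a form of the usual analysis of subspace iteration \cite{HMT}.

\begin{lemma}\label{lem:power}
Let $B\succeq0$ act on a space of dimension between $r+1$ and $m^{O(1)}$.
Let $\beta=\lambda_{r+1}(B)$, and let $\xi=m^{-O(1)}$ be given. Let $G$ be
Gaussian with $r+1$ columns, let $\ell=\lceil C\log m\rceil$, and let $Y$
satisfy $\nm{Y-B^\ell G}\le(\beta/2)^\ell$. Put
$\rho=\sigma_{r+1}(Y)^{1/\ell}$, and let $U$ consist of the left singular
vectors of $Y$ with singular value greater than $(2\rho)^\ell$. Then $U$ has
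at most $r$ columns, and w.h.p.:
\begin{itemize}
\item[(i)] $\beta/1.01\le\rho\le1.01\beta$.
\item[(ii)] $\nm{\Pi^\perp U}\le\xi$, where $\Pi$ projects onto the top $r$
 eigenvectors of $B$.
\item[(iii)] $\nm{Bx}\le2.1\rho$ for every unit vector $x\perp U$.
\item[(iv)] If $\beta>0$, then every unit vector in the range of $Y$ has a
 component of length at most $\xi$ along the eigenvalues $\le\beta/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Work in an eigenbasis of $B$, and let $G_1$ be the top square block of $G$.
With high probability $\nm G,\nm{G_1^{-1}}\le\zeta$, where $\zeta=m^{O(1)}$
does not depend on $\ell$. Then
\[
 \beta^\ell/(2\zeta)\le\sigma_{r+1}(Y)\le\nm{\Pi^\perp Y}\le2\zeta\beta^\ell,
\]
where the first inequality comes from the top $r+1$ rows of $Y$. This gives
(i) and (ii). The rows of $Y$ with eigenvalue $\le\beta/2$ form a matrix of
norm at most $2\zeta(\beta/2)^\ell$, which gives (iv).

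For (iii), split $B^\ell x=y_1+y_2$ after coordinate $r+1$. We have
$\nm{y_2}\le\beta^\ell$ and
$(2\rho)^\ell\ge\nm{Y^Tx}\ge\nm{y_1}/\zeta-2\zeta\beta^\ell$. Hence
$\nm{B^\ell x}\le\zeta(2\rho)^\ell+3\zeta^2\beta^\ell\le(2.1\rho)^\ell$.
By Jensen's inequality, $\nm{Bx}\le\nm{B^\ell x}^{1/\ell}$.
\end{proof}

Next we show that committing to the vectors $U$ costs almost nothing.

\begin{lemma}\label{lem:lock}
Let $M\succeq0$, and let $\Pi$ project onto its top $r$ eigenvectors. Let $U$
have $j\le r$ orthonormal columns, with $\nm{\Pi^\perp U}\le\xi\le1/2$.
Suppose that $\nm{Mx}\le a$ for all unit $x\perp U$. Then the compression
$M'$ of $M$ to $U^\perp$ satisfies $\tau_{r-j}(M')\le\tau_r(M)+2r\xi a$.
\end{lemma}

\begin{proof}
All singular values of $\Pi U$ are at least $1/2$. So the vectors in the
range of $\Pi$ that are orthogonal to $U$ form a space $\mathcal V$ of
dimension $r-j$. Let $P$ project onto the orthogonal complement of $U$ and
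$\mathcal V$. For a unit vector $x=Px$, the vector $\Pi x$ lies in the range
of $\Pi U$, and $\nm{U^T\Pi x}=\nm{U^T\Pi^\perp x}\le\xi$. Thus
$\nm{\Pi P}\le2\xi$, and
\[
 \tau_{r-j}(M')\le\tr(PM)=\tr(P\Pi^\perp M)+\tr(P\Pi\cdot MP)
 \le\tau_r(M)+r\cdot2\xi\cdot a . \qedhere
\]
\end{proof}

Let $\At$ be an $n\times d$ matrix, and let $M=\At^T\At$. A \emph{shifted
solve} is specified by a number $\theta$ and a matrix $Q$ with fewer than $k$
orthonormal columns. It applies the inverse of
\[
 \Ht=\theta I-PMP,\qquad\text{where } P=I-QQ^T,
\]
to at most $k+1$ vectors, with a prescribed relative error $m^{-O(1)}$ in
the Frobenius norm.

\begin{lemma}\label{lem:outer}
Let $\lambda=\lambda_{k+1}(M)$, and let $\gamma>0$ satisfy
$\lambda\le m^{O(1)}\gamma$. One can find, w.h.p., a $k$-flat whose price
for $\At$ is at most $\tau_k(M)+O(k\gamma)$. This takes $\Ot(1)$ products of
$\At$ or $\At^T$ with $O(k)$ vectors, $\Ot(1)$ shifted solves, and
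$\Ot(\nu k^{\omega-1})$ further time. Whenever a solve is requested:
\begin{itemize}
\item[(a)] $\Ht\succeq\gamma I$, $\ \lambda\le\theta\le4\lambda$, and
 $\lambda_{2k+1}(M)\ge\lambda/3$.
\item[(b)] $\nm{MP}\le3\lambda$ and $\nm{\Pi_0Q}\le1/m$, where $\Pi_0$
 projects onto the eigenvalues $\le\lambda/2$ of $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi$ be a sufficiently small power of $1/m$. Apply
Lemma~\ref{lem:power} to $B=M$ twice, computing $B^\ell G$ exactly. With
$r=k$ we get $\rho_0$ and $U_0$, and with $r=2k$ we get $\rho_1$ and $Y_1$.
By Lemma~\ref{lem:lock}, the best $k$-flat containing $U_0$ has price at most
$\tau_k(M)+6k\xi\lambda$.

\emph{Two easy cases.} If $\rho_0\le\gamma$, return any $k$-flat containing
$U_0$. By Lemma~\ref{lem:power}(iii), it is worse than the best such flat by
at most $2.1k\gamma$.

Otherwise, suppose that $\rho_1\le\rho_0/2$, so that
$\lambda_{2k+1}(M)\le0.6\lambda$. Let $\sum_i\sqrt{\lambda_i}\,u_iv_i^T$ be
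the SVD of $\At$. For $i\le k$, the range of $Y_1$ contains the vector
$Y_1G_1^{-1}e_i/\lambda_i^\ell=v_i+w_i$, where
$\nm{w_i}\le\zeta^2(0.6\lambda/\lambda_i)^\ell$. The matrix
$\sum_{i\le k}\sqrt{\lambda_i}\,u_i(v_i+w_i)^T$ approximates $\At$ with
squared error
$\tau_k(M)+\sum_{i\le k}\lambda_i\nm{w_i}^2\le\tau_k(M)+k\gamma$. We return
the best $k$-flat inside the range of $Y_1$, found by projection and SVD.

\emph{The main case.} Now $\rho_0>\gamma$ and
$\lambda_{2k+1}(M)\ge\lambda/3$. Start with $Q=U_0$ and $\theta=3.1\rho_0$.
At any time, let $k-r$ be the number of columns of $Q$, and stop if $r=0$.
Let $M'$ be the compression of $M$ to $Q^\perp$, and let
$g=\theta-\lambda_{r+1}(M')$. We maintain
\begin{equation}\label{eq:inv}
 \theta-\lambda_1(M')\ge\max\{\gamma,\,g/6\},
\end{equation}
which holds initially. Interlacing gives $\lambda_{r+1}(M')\ge\lambda$. Since
$\theta$ only decreases and $Q$ only grows, (a) and the first part of (b)
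follow.

In each phase, apply Lemma~\ref{lem:power} to $B=(\theta I-M')^{-1}$ on
$Q^\perp$, projecting onto $Q^\perp$ after every solve. Here $\beta=1/g$, and
$\nm B\le6\beta$ by \eqref{eq:inv}. So $\ell$ solves with relative error
$12^{-\ell}m^{-C}$ produce an admissible $Y$, and with it $\rho$ and $U$.

If $1/\rho\le5\gamma$, add $r$ orthonormal vectors from the range of $Y$ to
$Q$, and stop. By (iv), each of them has $x^TM'x\ge\theta-2g-\xi^2\theta$,
while $\lambda_1(M')\le\theta$. As $g\le6\gamma$, the price is at most
$\tau_r(M')+O(k\gamma)$.

Otherwise, append $U$ to $Q$, and decrease $\theta$ by $1/(4\rho)$. Before
this update, every unit vector $x\perp Q,U$ satisfies
$\theta-x^TMx\ge1/(x^TBx)\ge1/(2.1\rho)$. So after it, the left side of
\eqref{eq:inv} is at least $1/(5\rho)\ge\max\{\gamma,g/6\}$. By interlacing,
the new value of $g$ is at most $g-1/(4\rho)\le0.76g$. Thus \eqref{eq:inv}
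persists, and there are $O(\log m)$ phases. By Lemma~\ref{lem:lock}, each
phase increases $\tau_r(M')$ by at most $6k\xi\lambda$. The total increase is
at most $k\gamma$.

It remains to bound $\nm{\Pi_0Q}$, which is at most $\xi$ initially. In a
given phase, let $V$ consist of the top $r$ eigenvectors of $M'$. Then
$MV=V\Lambda+QQ^TMV$ with $\Lambda\succeq\lambda I$. Applying $\Pi_0$ gives
\[
 \lambda\nm{\Pi_0V}\le(\lambda/2)\nm{\Pi_0V}+3\lambda\nm{\Pi_0Q} .
\]
By (ii), $\nm{\Pi_0U}\le\nm{\Pi_0V}+\xi\le6\nm{\Pi_0Q}+\xi$. So after $j$
phases $\nm{\Pi_0Q}\le8^j\xi$. Our bound on the number of phases does not
depend on $\xi$, so we can choose $\xi$ to make this at most $1/m$.
\end{proof}

\section{Two sampling lemmas}

\subsection{Solving a shifted system}

The first lemma solves a system to constant accuracy. Except for its last
step, it reads a number of entries that does not depend on the dimensions.

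\begin{lemma}\label{lem:particles}
Let $K$ be an $n\times d$ matrix with $H=I-K^TK\succeq\delta I$, where
$m^{-O(1)}\le\delta\le1$. Suppose that we are given positive upper bounds on
the squared lengths of the rows and columns of $K$, with total at most $s$,
where $s\ge k$. Suppose also that for $b\ge k$, any $b\times b$ submatrix of
$K$ can be formed in $\Ot(b^2k^{\omega-2})$ time.

Given $B$ with at most $k+1$ columns, let $X=H^{-1}B$. One can compute a
random $\widehat X$ with
\[
 \Ex\nm{\widehat X-X}_H^2\le\nm X_H^2/100 .
\]
This takes $\Ot((s/\delta)^2k^{\omega-2}+\nu k)$ time, and one product of
$K^T$ with a matrix that has $\Ot(s/\delta)$ non-zero rows and at most $k+1$
columns.
\end{lemma}

\begin{proof}
Let $B^*=\binom0B$ and $X^*=\binom{KX}{X}$. Then $X^*=B^*+\bar KX^*$ and
$\nm{\bar K}^2\le1-\delta$. For the analysis, scale so that $\fn{X^*}=1$;
then $\nm X_H^2\ge\delta/2$. Normalizing the given bounds yields a positive
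distribution $p$ on $\{1,\ldots,\nu\}$ with $\nm{\bar Ke_i}^2\le sp_i$. Set
\[
 b=\lceil2s\rceil,\qquad h=\lceil C\delta^{-1}\log(2/\delta)\rceil,\qquad
 J=\lceil C/\delta\rceil .
\]

A \emph{particle} is a pair $(i,z)$, where $i$ is an index and $z$ is a row
vector as wide as $B$. A list of particles \emph{represents} the average of
the matrices $e_iz/p_i$. Its \emph{energy} is the average of $\nm z^2/p_i$.
We build generations $0,\ldots,J$, each with $hb$ particles. Let $Z_j$ be
the matrix represented by generation $j$, let $\mathcal E_j$ be its energy,
and let $Y_j=B^*+\bar KZ_j$. In generation $0$, all vectors $z$ are zero.

Generation $j+1$ consists of $h$ groups, each produced independently as
follows.
\begin{enumerate}
\item Pick $b$ particles of generation $j$, uniformly and independently. Let
 $Z'$ be the matrix they represent, and let $Y'=B^*+\bar KZ'$.
\item Draw $b$ independent indices from $p$. For each drawn index $i$, create
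 the particle $(i,e_i^TY')$.
\end{enumerate}
Only $b$ rows of $Y'$ are computed, and they depend on one $b\times b$
submatrix of $\bar K$. So all the generations together take
$\Ot(Jhb^2k^{\omega-2})$ time. The output $\widehat X$ is the lower block of
$Y_J$, which needs the one product in the statement.

Condition on generation $j$, and consider one group. Let $Z''$ be the matrix
it represents. In step~1 we have $\Ex Y'=Y_j$. Since
$\fn{\bar Ke_iz/p_i}^2\le s\nm z^2/p_i$, we also have
\[
 \Ex\fn{Y'-Y_j}^2\le(s/b)\mathcal E_j\le\mathcal E_j/2 .
\]
In step~2, given $Y'$, the mean of $Z''$ is $Y'$ and the expected energy of
the group is $\fn{Y'}^2$. Moreover,
\[
 \Ex\bigl[\fn{\bar K(Z''-Y')}^2\bigm|Y'\bigr]
 \le\frac1b\sum_i\frac{\nm{\bar Ke_i}^2\,\nm{e_i^TY'}^2}{p_i}
 \le\frac{\fn{Y'}^2}2 .
\]
The matrix $Z_{j+1}$ is the average of $h$ independent copies of $Z''$.
Hence $V_{j+1}=\bar K(Z_{j+1}-Y_j)$ has conditional mean zero. Removing the
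conditioning, we get
\begin{equation}\label{eq:rec}
 \Ex\mathcal E_{j+1}\le\Ex\fn{Y_j}^2+\frac{\Ex\mathcal E_j}2,\qquad
 \Ex\fn{V_{j+1}}^2\le\frac{\Ex\mathcal E_j+\Ex\mathcal E_{j+1}}{2h}.
\end{equation}
Also, by the definitions,
\begin{equation}\label{eq:mart}
 Y_{j+1}-X^*=\bar K(Y_j-X^*)+V_{j+1} .
\end{equation}

We claim that $\Ex\fn{Y_j-X^*}^2\le1$ and $\Ex\mathcal E_j\le8$ for all $j$.
This holds for $j=0$, as $Y_0-X^*=-\bar KX^*$. If it holds for $j$, then
$\Ex\fn{Y_j}^2\le4$. So \eqref{eq:rec} gives $\Ex\mathcal E_{j+1}\le8$ and
$\Ex\fn{V_{j+1}}^2\le8/h\le\delta$. By \eqref{eq:mart},
$\Ex\fn{Y_{j+1}-X^*}^2\le(1-\delta)+\delta$, as claimed.

Finally, unroll \eqref{eq:mart}. The $V_j$ are martingale differences, and
$\nm{(I-\bar K^2)\bar K^{2i}}\le\max_{0\le y\le1}(1-y)y^i\le1/(i+1)$. The
matrix $I-\bar K^2$ is block diagonal, with lower block $H$. Therefore
\[
 \Ex\nm{\widehat X-X}_H^2\le\Ex\nm{Y_J-X^*}_{I-\bar K^2}^2
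 \le\frac1{J+1}+\frac8h\sum_{i=0}^{J-1}\frac1{i+1}\le\frac\delta{200}.
 \qedhere
\]
\end{proof}

\subsection{Replacing the input by a sample of its blocks}

Let $L$, $R$ and $F$ be as in Lemma~\ref{lem:crude}. From now on
\[
 \gamma=F/m,\qquad \sigma=\sigma_{k+1}(A),
\]
so that $k\gamma=\Theta(\eps\mu)$. In this subsection we assume that $\mu>0$
and $m\le\nu$. The constant $c\le1/10$ is fixed in Lemma~\ref{lem:precond}.

\begin{lemma}\label{lem:blocks}
In $\Ot(\nu mk^{\omega-2})$ time one can compute, w.h.p., a number $t$ and a
representation of a matrix $\At=A+E$ with the following properties.
\begin{itemize}
\item[(i)] $\At$ and $\At^T$ can be multiplied by $O(k)$ vectors in
 $\Ot(\nu mk^{\omega-2})$ time.
\item[(ii)] $\gamma\le t^2\le F/k$ and
 $t^2=\Theta(\gamma+\min\{\sigma^2,\mu/k\})$. If $\sigma<10t$, then
 $t^2=\gamma$.
\item[(iii)] Let $\Pi_L$ and $\Pi_R$ project onto the left and the right
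 singular vectors of $A$ with singular value greater than $t$. Then
 \[
  \nm E\le ct,\qquad \nm{\Pi_LE},\,\nm{E\Pi_R}\le c\sqrt\gamma,\qquad
  \nm{\Pi_LE\Pi_R}\le c\gamma/t .
 \]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The distributions.} Let $\pi_i$ be the squared length of row $i$ of an
orthonormal basis for the column space of $L$. Let $k'=\Ot(k)$ bound the rank
of $L$. Take $p_i$ proportional to $1/n+\alpha_i/F+\pi_i/k'$, and note that
these numbers sum to at most $3$. Define $q$ on the columns in the same way.

Suppose that $\Phi=A\Omega$, where $\nm\Phi\le1$, $\nm\Omega\le1/u$ and
$u^2\le F/k$. Then $\nm{L\Omega}\le1+\nm R/u\le2\sqrt{F/(ku^2)}$, and so
\begin{equation}\label{eq:lev}
 \nm{e_i^T\Phi}^2\le2\pi_i\nm{L\Omega}^2+2\alpha_i/u^2=\Ot(F/u^2)\,p_i .
\end{equation}

\emph{Choosing $t$.} Use \eqref{eq:lev} with $\Omega=(A^TA+\gamma I)^{-1/2}$
and $u^2=\gamma$. By \eqref{eq:sample}, for an $(\Ot(m),p)$-sample $S$, the
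matrix $B=(SA)^TSA+\gamma I$ lies between $1/2$ and $3/2$ times
$A^TA+\gamma I$. Lemma~\ref{lem:power}(i), applied to $B$ with $r=k$, then
yields a number $\hat\lambda$ with
$(\sigma^2+\gamma)/4\le\hat\lambda\le\sigma^2+\gamma$. This takes
$\Ot(dmk^{\omega-2})$ time. The choice
$t^2=\max\{\gamma,\min\{\hat\lambda,F/k\}/200\}$ satisfies (ii).

\emph{The blocks.} Let $S$ be a $(k,p)$-sample, and let $T$ be an independent
$(k,q)$-sample. With $\kappa=4mt/(ck)$, put
\[
 Y=SRT^T,\qquad \widehat Y=Y(I+Y^TY/\kappa^2)^{-1},\qquad X=S^T\widehat YT .
\]
Let $\At$ be $L$ plus the average of $J=\lceil\Lambda\nu m/k^2\rceil$
independent copies of $X$, where $\Lambda$ is a sufficiently large power of
$\log m$ times a large constant. Each copy can be formed, and applied to
$O(k)$ vectors, in $\Ot(k^\omega)$ time. This gives (i).

\emph{The bias.} We have $\Ex[S^TYT]=R$ and
\begin{equation}\label{eq:second}
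 \Ex[S^TYY^TS]=\Ex[S^TSRR^TS^TS]
 \preceq RR^T+\operatorname{diag}\Bigl(\frac{\alpha_i}{kp_i}\Bigr)
 \preceq\frac{4F}kI .
\end{equation}
In the same way, $\Ex[T^TY^TYT]\preceq(4F/k)I$. The SVD of $Y$ shows that
$Y-\widehat Y=YZY$, where $Z=Y^T(\kappa^2I+YY^T)^{-1}$ has norm at most
$1/(2\kappa)$. So for unit vectors $x$ and $y$, by Cauchy--Schwarz,
\[
 |x^T(R-\Ex X)y|\le\frac{\Ex\bigl[\nm{Y^TSx}\,\nm{YTy}\bigr]}{2\kappa}
 \le\frac{2F}{k\kappa}=\frac{c\gamma}{2t} .
\]
Since $\gamma/t\le\sqrt\gamma\le t$, this is at most half of each bound in
(iii).

\emph{The deviation.} Let $\Phi$ be either the identity, in which case put
$a_\Phi=1$, or the matrix of singular vectors that span the range of $\Pi_L$,
in which case put $a_\Phi=\gamma/t^2$. In both cases
$\nm{e_i^T\Phi}^2\le\Ot(\nu a_\Phi)p_i$ and $\nu a_\Phi\ge k$. In the second
case this follows from \eqref{eq:lev} with $u=t$, and from
$k\le F/t^2\le\nu\gamma/t^2$. Define $\Psi$ and $a_\Psi$ likewise on the
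right. By \eqref{eq:sample}, w.h.p.
\[
 \nm{S\Phi}^2=\Ot(\nu a_\Phi/k)\qquad\text{and}\qquad
 \nm{T\Psi}^2=\Ot(\nu a_\Psi/k).
\]
Let $X'$ equal $\Phi^TX\Psi$ on this event, and zero otherwise. We always
have $\nm{\Phi^TX\Psi}=\Ot(\kappa\nu)\le m^{O(1)}\gamma/t$. So passing to
$X'$ changes the mean by a negligible amount, and w.h.p.\ it changes none of
the $J$ copies.

As $\nm{\widehat Y}\le\kappa$, we have
$\nm{X'}=\Ot(\kappa\nu\sqrt{a_\Phi a_\Psi}/k)$. Since
$\widehat Y\widehat Y^T\preceq YY^T$, \eqref{eq:second} gives
$\nm{\Ex X'X'^T}=\Ot(\nu a_\Psi F/k^2)$. Symmetrically,
$\nm{\Ex X'^TX'}=\Ot(\nu a_\Phi F/k^2)$. By (F4), the average of the $J$
copies is w.h.p.\ within
\[
 \Ot\Bigl(\sqrt{\gamma\max\{a_\Phi,a_\Psi\}/\Lambda}
 +t\sqrt{a_\Phi a_\Psi}/\Lambda\Bigr)
\]
of its mean. This is $\Ot(\Lambda^{-1/2})$ times $t$, $\sqrt\gamma$ or
$\gamma/t$, according to whether both, one or none of $\Phi,\Psi$ are the
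identity. Together with the bias, this proves (iii).
\end{proof}

The error $E$ may be comparable to $\sigma$ in norm. It is nevertheless
harmless, because a good approximation has little weight where $E$ is large.

\begin{lemma}\label{lem:transfer}
If $X$ has rank at most $k$ and
$\fn{\At-X}^2\le\fn{\At-\At_k}^2+O(k\gamma)$, then
$\fn{A-X}^2\le\mu+O(k\gamma)$.
\end{lemma}

\begin{proof}
Let $f=\fn{A-X}^2-\mu$ and $\Delta=X-A_k$. For every matrix $Z$,
\begin{equation}\label{eq:shift}
 \fn{A+Z-X}^2-\fn{A+Z-A_k}^2=f-2\ip Z\Delta .
\end{equation}
Taking $Z=E$ gives $f\le2\ip E\Delta+O(k\gamma)$. It therefore suffices to
prove that
\begin{equation}\label{eq:goal}
 2\ip E\Delta\le cf+O\bigl(\sqrt{k\gamma f}+k\gamma\bigr).
\end{equation}
As $\Delta$ has rank at most $2k$,
\[
 \fn\Delta^2=f+2\ip{A-A_k}\Delta
 \le f+2\min\{\sigma\sqrt{2k},\sqrt\mu\}\fn\Delta .
\]
Hence $\fn\Delta^2\lesssim f+kt^2$. If $t^2=\gamma$, then \eqref{eq:goal}
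follows from $\ip E\Delta\le\nm E\sqrt{2k}\fn\Delta$. So assume that
$\sigma\ge10t$, and split $E$ into four blocks using $\Pi_L$ and $\Pi_R$.

Suppose that $Z=\Pi_L^\perp Z\Pi_R^\perp$ and $\nm Z\le t$. Then $A_k$ is
still a best rank $k$ approximation of $A+Z$. So $2\ip Z\Delta\le f$, by
\eqref{eq:shift}. Taking $Z=\Pi_L^\perp E\Pi_R^\perp/c$ shows that this block
contributes at most $cf$ to \eqref{eq:goal}. Taking $Z=\Pi_L^\perp A$ shows
that $2\ip{\Pi_L^\perp A}X\le f$. Consequently
\[
 \mu+f=\fn{A-\Pi_LX}^2-2\ip{\Pi_L^\perp A}X+\fn{\Pi_L^\perp X}^2
 \ge\mu-f+\fn{\Pi_L^\perp X}^2 .
\]
Thus $\Pi_L^\perp\Delta=\Pi_L^\perp X$ has rank at most $k$ and squared norm
at most $2f$. It follows that
$\ip{\Pi_L^\perp E\Pi_R}\Delta\le\sqrt{2k\gamma f}$. The other mixed block is
symmetric. Finally, since $\gamma\le t^2$,
\[
 \ip{\Pi_LE\Pi_R}\Delta\le(\gamma/t)\sqrt{2k}\fn\Delta
 \lesssim\sqrt{k\gamma f}+k\gamma . \qedhere
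\]
\end{proof}

The Frobenius norm of $E$ is too large for Lemma~\ref{lem:particles} to be
applied to $\At$. We apply it to $A$ instead, which the next lemma permits.

\begin{lemma}\label{lem:precond}
Suppose that Lemma~\ref{lem:outer}, run on $\At$ with $1000\gamma$ in place
of $\gamma$, requests a solve with $\Ht=\theta I-PMP$. Let $R'=A-\At QQ^T$.
If $c$ is a small enough constant, then $\theta\lesssim\mu/k$ and
\[
 \tfrac34\Ht\preceq\theta I-R'^TR'\preceq\tfrac54\Ht .
\]
\end{lemma}

\begin{proof}
No implied constant in this proof depends on $c$. Corresponding singular
values of $A$ and $\At$ differ by at most $t/10$. By
Lemma~\ref{lem:outer}(a), $\lambda\ge250\gamma$. This is impossible if
$\sigma<10t$, since then $t^2=\gamma$. So $\sigma\ge10t$, and
$\lambda_{2k+1}(M)\ge\lambda/3$ implies $\sigma_{2k+1}(A)\ge\sigma/2$. Hence
$\sigma^2\le4\mu/k$, and $\theta$, $\sigma^2$ and $t^2$ agree up to constant
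factors. Also, $4t^2\le\lambda/2$.

We view $\mathbb R^n$ and $\mathbb R^d$ as subspaces of $\mathbb R^\nu$. Then
$\Pi=\Pi_L\oplus\Pi_R$ projects onto the eigenvalues of $\bar A$ of absolute
value greater than $t$. Let $w(x)=\sqrt\gamma\nm x+t\nm{\Pi^\perp x}$.
Lemma~\ref{lem:blocks}(iii) implies that
\begin{equation}\label{eq:form}
 \nm{\bar Ex}\le c\,w(x),\qquad |y^T\bar Ex|\le(c/t)\,w(x)w(y).
\end{equation}
Let $V$ consist of the eigenvectors of $\bar A+\bar E$ whose eigenvalues have
absolute value greater than $2t$, and let $\Pt=VV^T$. Applying $\Pi^\perp$ to
the eigenvector equation gives
\[
 2t\nm{\Pi^\perp V}\le t\nm{\Pi^\perp V}+\nm{\bar EV}
 \le(1+c)t\nm{\Pi^\perp V}+c\sqrt\gamma .
\]
Thus $t\nm{\Pi^\perp V}\le\sqrt\gamma$, and so
$w(x)\le2\sqrt\gamma\nm x+t\nm{\Pt^\perp x}$ for all $x$.

Fix $x\in\mathbb R^d$ with $x^T\Ht x=1$. Then $\nm x\le1/\sqrt\gamma$ and
$\nm{\Ht x}\le\sqrt\theta$. On $\mathbb R^d$ we have $\Pt^\perp\preceq\Pi_0$.
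So Lemma~\ref{lem:outer}(b) gives $\nm{\Pt^\perp Q}\le1/m$, and therefore
\[
 \nm{\Pt^\perp Px}\le\nm{\Pt^\perp x}+\nm x/m .
\]
Apply $\Pt^\perp$ to the identity $\theta x=\Ht x+MPx-QQ^TMPx$. We obtain
\[
 \theta\nm{\Pt^\perp x}\le\sqrt\theta
 +\frac\theta2\nm{\Pt^\perp Px}+\frac{3\theta}m\nm x .
\]
Since $t^2\le m\gamma$, we have $\nm x/m\le1/t$. So both $\nm{\Pt^\perp x}$
and $\nm{\Pt^\perp Px}$ are $O(1/t)$, and $w(x)\lesssim1$.

The vector $y=\At Px$ satisfies $\nm y\le\sqrt{\theta/\gamma}$ and
$\nm{\Pt^\perp y}\le2t\nm{\Pt^\perp Px}\lesssim1$. Thus $w(y)\lesssim t$.
Finally, $R'x=y-Ex$, and by \eqref{eq:form},
\[
 \bigl|x^T(\theta I-R'^TR')x-x^T\Ht x\bigr|
 =\bigl|2y^TEx-\nm{Ex}^2\bigr|\lesssim c .
\]
This is at most $1/4$ when $c$ is small enough.
\end{proof}

\section{The algorithm}

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.9\linewidth}
\textsf{AccurateFlat}$(A,k,\eps)$
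\begin{enumerate}
\item Reduce both dimensions of $A$ to $O(m^2)$, using (F2). Steps 2--4 work
 on the reduced matrix.
\item Compute $L$ and $F$ (Lemma~\ref{lem:crude}), and set $\gamma=F/m$.
\item If $W=W_0$, set $\At=A$. Otherwise, sample $\At$
 (Lemma~\ref{lem:blocks}).
\item Compute a $k$-flat $Q$ for $\At$ (Lemma~\ref{lem:outer} with parameter
 $1000\gamma$), performing the solves by Lemma~\ref{lem:solve}. Set
 $X=\At QQ^T$.
\item Lift $X$ to the original matrix by two regressions.
\end{enumerate}
\end{minipage}}
\caption{The algorithm. Here $m=k/\eps$, and $W_0$ and $W$ are defined in
\eqref{eq:W}.}
\label{fig:alg}
\end{figure}

Figure~\ref{fig:alg} shows the algorithm. In step~3, if $W<W_0$ then
$\nu mk^{\omega-2}<\nu^2k^{\omega-2}$, so $m\le\nu$ as
Lemma~\ref{lem:blocks} requires. In both cases, multiplying $\At$ or $\At^T$
by $O(k)$ vectors takes $\Ot(W)$ time. It remains to implement the solves.

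\begin{lemma}\label{lem:solve}
Each shifted solve in step~4 can be performed, w.h.p., in time
$\Ot\bigl(W+W^{3/4}(m^2k^{\omega-2})^{1/4}\bigr)$.
\end{lemma}

\begin{proof}
Let $R'=A-\At QQ^T$ and $H'=\theta I-R'^TR'$. We have $\theta\lesssim\mu/k$
and $\frac45H'\preceq\Ht\preceq\frac43H'$. When $\At$ is sampled, this is
Lemma~\ref{lem:precond}. When $\At=A$, we have $H'=\Ht$ and
$\theta\le12\sigma_{2k+1}(A)^2\le12\mu/k$. All the systems below have
condition number $O(m)$, so the choice of norm for the error is immaterial.

The matrices $R'$ and $A$ differ by a matrix of rank at most $k$. Hence
$\sigma_{i+k}(R')\le\sigma_i(A)$, and $\fn{R'}^2\le2k\theta+\mu\lesssim F$.
Write $R'=R+(L-\At QQ^T)$. The second term has squared norm $O(F)$, and the
lengths of its rows and columns can be computed from its factors. Together
with $\alpha_i$ and $\alpha'_j$, this gives positive upper bounds of total
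$O(F)$ on the squared lengths of the rows and columns of $R'$. All this
takes $\Ot(W)$ time. Given $\At Q$, a $b\times b$ submatrix of $R'$ can be
formed in $\Ot(b^2k^{\omega-2})$ time.

\emph{Solving with $\Ht+\eta I$, for $0\le\eta\le\theta$.} We use
Lemma~\ref{lem:particles} with
\[
 K=R'/\sqrt{\theta+\eta},\qquad
 \delta=(\gamma+\eta)/(\theta+\eta),\qquad s=O(F/\theta).
\]
Here $s/\delta=O(F/(\gamma+\eta))=O(m)$. The final product of that lemma
costs $O(W_0)$ if we use all of $A$, and $\Ot(dmk^{\omega-2})$ if we form the
required rows of $K$. So it costs $\Ot(W)$.

Starting from zero, repeat the following. Compute the residual of the
current solution exactly, using $\At$. Apply $(H'+\eta I)^{-1}$ to it
approximately, by Lemma~\ref{lem:particles}, and add the result to the
solution. Measure the error in the norm $\nm{\cdot}_{H'+\eta I}$. An exact
inverse would multiply the error by at most $1/3$, and the exact correction
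is at most $4/3$ times as long as the error. So each round multiplies the
root mean square error by at most $\frac13+\frac1{10}\cdot\frac43<\frac12$.
By Markov's inequality, $O(\log m)$ rounds suffice w.h.p. They take time
\begin{equation}\label{eq:cost}
 \Ot\bigl(W+(F/(\gamma+\eta))^2k^{\omega-2}\bigr).
\end{equation}
If $m^2k^{\omega-2}\le W$, we take $\eta=0$ and are done.

\emph{Acceleration.} Otherwise, let
$\eta=\min\{\theta,F\sqrt{k^{\omega-2}/W}\}$, and note that $\eta\ge\gamma$.
We can apply $\Gamma=\eta(\Ht+\eta I)^{-1}$ in $\Ot(W)$ time. For
$\eta<\theta$ this follows from \eqref{eq:cost}. For $\eta=\theta$ the
condition number is at most $2$, and Richardson iteration suffices.

The spectrum of $\Gamma$ lies in $[0,q]$, where $q=\eta/(\eta+\gamma)$. The
solution $X=\Ht^{-1}B$ satisfies $X=\Gamma(X+B/\eta)$. Choose $a\in(0,1)$
with $2a/(1+a^2)=q$, so that $(1-a)^2\ge1-q\ge\gamma/(2\eta)$. Starting from
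zero, iterate
\[
 X_{j+1}=(1+a^2)\,\Gamma(X_j+B/\eta)-a^2X_{j-1} .
\]
In each eigenspace of $\Gamma$, both characteristic roots of this recurrence
have modulus $a$. So an error that is present initially, or is introduced in
some step, is multiplied by $O((i+1)a^i)$ after $i$ more steps. Hence
$\Ot(\sqrt{\eta/\gamma})$ steps suffice, each with relative error
$m^{-O(1)}$. Finally, $\sqrt{\eta/\gamma}\le(m^2k^{\omega-2}/W)^{1/4}$.
\end{proof}

We now drop the assumptions on $n$ and $d$.

\begin{theorem}\label{thm:main}
Let $A\in\mathbb R^{n\times d}$, let $1\le k\le\min(n,d)$, and let
$0<\eps\le1/2$. With probability at least $9/10$, \textsf{AccurateFlat}
computes $Y\in\mathbb R^{n\times k}$ and an orthonormal basis
$V\in\mathbb R^{d\times k}$ of a $k$-flat, such that
\[
 \fn{A-AVV^T}^2\le\fn{A-YV^T}^2\le(1+\eps)\fn{A-A_k}^2 .
\]
With $W$ as in \eqref{eq:W}, its running time is
\[
 O(\nnz(A))+\bigl(W+W^{3/4}(k^\omega/\eps^2)^{1/4}\bigr)\polylog(k/\eps).
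\]
\end{theorem}

\begin{proof}
It suffices to achieve the factor $1+O(\eps)$, since we can divide $\eps$ by
a constant. If $\min(n,d)\le2k$, we compute the SVD in
$\Ot(\nu k^{\omega-1})$ time. Otherwise, let $A_1=S_1A$ and $A_2=A_1S_2^T$.
Each $S_i$ is given by (F2), or is the identity if the relevant dimension is
already small enough. This takes $O(\nnz(A)+\nu)$ time. It increases none of
$n$, $d$ and $\nnz(A)$, and so it does not increase $W$.

Steps 2--4 run on $A_2$, which satisfies our standing assumptions. In this
paragraph, $\mu$ refers to $A_2$. If $F=0$, then $A_2=L$ has rank at most
$k$, and we set $X=L$. Otherwise,
$\sigma_{k+1}(\At)^2\lesssim\mu+F\lesssim m\gamma$, so Lemma~\ref{lem:outer}
applies. By that lemma, and by Lemma~\ref{lem:transfer} if $\At$ was sampled,
\[
 \fn{A_2-X}^2\le\mu+O(k\gamma)=(1+O(\eps))\mu .
\]
The time is within the stated bound by Lemmas~\ref{lem:crude},
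\ref{lem:outer}, \ref{lem:blocks} and~\ref{lem:solve}, since
$m^2k^{\omega-2}=k^\omega/\eps^2$.

For step~5, let $U$ be an orthonormal basis of a $k$-dimensional space that
contains the columns of $X$. By (F2) applied to $A_1^T$, the error
$\fn{A_1-UU^TA_1}^2$ is within $1+O(\eps)$ of the optimum for $A_1$. Compute
$Z$ that minimizes $\fn{A_1-UZ}^2$ up to a factor $1+\eps$, and let $V$ span
a $k$-flat that contains the rows of $Z$. The price of this flat is within
$1+O(\eps)$ of optimal for $A_1$. By (F2), the same holds for $A$. Finally,
compute $Y$ that minimizes $\fn{A-YV^T}^2$ up to a factor $1+\eps$.

Each of these two regressions can be solved exactly in $O(W_0)$ time, or by
(F3) in $\Ot(\nu mk^{\omega-2})$ time, and we use the faster option. The four
uses of (F2) and (F3) fail with total probability at most $0.04$. All other
events hold with high probability.
\end{proof}

\begin{corollary}\label{cor:main}
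\begin{itemize}
\item[(i)] For all $k$ and $\eps$, the running time is
 $O(\nnz(A))+\Ot((n+d)k^{\omega-1}/\eps)$. It is $O(N)$ whenever
 $k^{\omega-1}/\eps\le\min(n,d)/\log^C(k/\eps)$.
\item[(ii)] For fixed $k$, the running time is
 $\Ot(\nnz(A)+\nnz(A)^{3/4}/\sqrt\eps)$, which is
 $\Ot(\nnz(A)+\eps^{-2})$.
\item[(iii)] Given $s\ge\fn A^2/\nm A^2$ and $0<\eta\le1/2$, one can find,
 with probability $9/10$, a unit vector $x$ with
 $\nm{Ax}^2\ge(1-\eta)\nm A^2$ in time
 $\bigl(\nnz(A)+\nnz(A)^{3/4}\sqrt{s/\eta}\bigr)\polylog(s/\eta)$.
\end{itemize}
In (ii) and (iii), we assume that $A$ has no zero rows or columns.
\end{corollary}

\begin{proof}
(i) If $m\le\nu$, then $W$ and $m^2k^{\omega-2}$ are both at most
$\nu mk^{\omega-2}$. If $m>\nu$, then $W\le\nu^2k^{\omega-2}$, and
$\nu^2\le\nu^{3/2}m^{1/2}\le\nu m$.
(ii) Here $W=O(\nnz(A))$, and $z^{3/4}\eps^{-1/2}\le z+\eps^{-2}$ for all
$z\ge0$.
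(iii) Take $k=1$ and $\eps=\eta/s$, and note that $\mu\le s\nm A^2$.
\end{proof}

\begin{remark}
The price of a flat can be computed exactly in $O(W_0)$ time. Keeping the
cheapest flat from $O(\log(1/\delta))$ runs therefore reduces the failure
probability to $\delta$. Since $k^2\le N$, the total time is at most
$\Ot(Nk^{\omega-2}/\sqrt\eps)\log(1/\delta)$. This is below the bound of
\cite{HP} throughout the range of the parameters.
\end{remark}

\begin{remark}
For $n=d$, $k\le n^{0.1}$ and every $\eps\ge k/n$, the running time can be
made $n^{2+o(1)}$. We use the fact that a matrix product with dimensions
$b$, $b$ and $O(b^{0.32})$, in any order, takes $b^{2+o(1)}$ time
\cite{VXXZ}. Take $\eps=k/n$ and $\At=A$, and use $D=3$ in
Lemma~\ref{lem:crude}. In Lemma~\ref{lem:outer}, replace $2k$ by
$r=\lceil n^{0.32}\rceil$. Each product with $A$ then costs $n^{2+o(1)}$. A
solve is requested only if $\lambda_{r+1}(M)\ge\lambda/3$, in which case
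$F/\theta\gtrsim r$. So in Lemma~\ref{lem:particles} we may take $b\ge r$.
Then $k\le b^{0.32}$, each group costs $b^{2+o(1)}$, and each solve costs
$n^{2+o(1)}$.
\end{remark}

\begin{remark}\label{rem:barrier}
Let $A$ be a dense $n\times n$ matrix, and let $k=1$ and $\eps=n^{-1-a}$ for
a small constant $a>0$. Since $\mu\le n\nm A^2$, a solution approximates
$\nm A^2$ to within a factor $1-n^{-a}$. Corollary~\ref{cor:main}(ii) gives
the time $\Ot(n^{2+a/2})$, which is also what the Lanczos method needs for
this task. An algorithm with running time $\Ot(\nnz(A)+\eps^{-b})$ for some
$b<2$ would need only $\Ot(n^2)$ time, for all $a\le2/b-1$. We know of no
such method for the spectral norm, and matrix-vector algorithms need
$\Omega(n^{a/2})$ products \cite{BHSW}. This is a barrier only; we do not
prove an unconditional lower bound on the running time.
\end{remark}

\section{Conclusions}

Up to logarithmic factors, finding a near-optimal $k$-flat costs no more
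than projecting the input onto a given one, plus $k^\omega/\eps^2$. For
fixed $k$ and dense square matrices, linear time now extends, up to
logarithmic factors, to $\eps=1/n$, where the problem begins to include
approximating the spectral norm.

We do not know whether the time
$\Ot(\nnz(A)+(n+d)k^{\omega-1}+k^\omega/\eps^2)$ can be achieved for all $k$
and $\eps$. Theorem~\ref{thm:main} achieves it when $k$ or $\eps$ is fixed.
In the remaining cases, the obstacle is the cost of multiplying a sparse
matrix by $k$ vectors. Our analysis also assumes exact arithmetic, and we
have not studied the stability of the algorithm in finite precision.

\end{document}
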